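\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\newcommand{\msset}{\mathit{ms}\mathcal{S}\mathit{et}}
\newcommand{\cmp}{\mathrm{cmp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ho}{Ho}

\title[Gray tensor product and saturation]
{A short proof that the Gray tensor product respects saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ozornova--Rovelli--Verity that, in the
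model structure for saturated $N$-complicial sets, the Gray pretensor product
is a left Quillen bifunctor and the Gray tensor product is homotopical. We
include a direct proof that left saturation implies two-sided saturation.
\end{abstract}

\maketitle

\section*{Overview}

Lax transformations between higher categories are governed by the Gray tensor
product. For simplicial sets with marking, Verity \cite{VerAMS,VerI} gave two
versions of it, the pretensor $\boxtimes$ and the tensor $\otimes$, and proved
that they respect the homotopy theory of complicial sets. To model
$(\infty,N)$-categories one restricts to \emph{saturated $N$-complicial sets},
in which all equivalences and all simplices above dimension $N$ are marked.
This note gives a new proof that the two products respect this homotopy theory
as well (Corollaries~\ref{homotopical} and~\ref{bifunctor}).

\begin{mainthm}
Let $N\in\mathbb N\cup\{\infty\}$. In the model structure for saturated
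$N$-complicial sets, $\boxtimes$ and $\otimes$ preserve weak equivalences in
both variables, and $\boxtimes$ is a left Quillen bifunctor.
\end{mainthm}

The theorem is due to Ozornova--Rovelli--Verity \cite{ORV}. Its counterparts in
other models go back to Joyal \cite{Joyal} and Lurie \cite{HTT} for $N=1$, and
to Gagna--Harpaz--Lanari \cite{GHL} for $N=2$. It is used in Loubaton's
comparison of complicial sets with other models \cite{Loubaton}.

The proof in \cite{ORV} analyzes the pushout-tensor of a saturation extension
with a boundary inclusion, by an induction and a six-stage filtration in which
three of the stages are filtered again. It also needs the fact that left
saturation implies two-sided saturation, for which it refers to
\cite[\S D.7]{RV}.

We work with the right adjoint instead, and show that $[S,X]_{\oplax}$ is
saturated whenever $X$ is. This object is already known to be complicial. By
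two-out-of-three, it is therefore enough to check the saturation condition on
faces that contain the \emph{last vertex}. For those faces the condition is an
instance of two-sided saturation of $X$, and no filtration of a product is
needed. We then prove two-sided saturation by reducing it to a statement about
one $4$-simplex.

Two ideas are kept from \cite{ORV}: the map of Lemma~\ref{cylinder} is
essentially one of those used in the second stage of their filtration, and the
second variable is treated by passing to opposites. The only results we quote
are the existence of the model structures (Theorem~\ref{models}) and Verity's
results for the non-saturated theory (Theorem~\ref{verity}).

\tableofcontents

\section{Background on complicial sets}

A \emph{simplicial set with marking} is a simplicial set together with a set of
simplices of positive dimension, called \emph{marked}, containing the
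degenerate ones. These objects and the marking-preserving maps form the
category $\msset$. We say that a map \emph{marks} a simplex if the image of
that simplex is marked. A \emph{face} of $\Delta[m]$ is a non-degenerate
simplex, which we identify with its set of vertices. In a join $K\star K'$, the
simplex $x\star y$ (where $x$ or $y$ may be empty) is marked when at least one
of $x$, $y$ is.

\subsection{The model structures}

\begin{notn}
The simplex $\Delta[m]$ has no marked faces, and $\Delta[-1]$ is empty. We write
\begin{itemize}[leftmargin=*]
\item $\Delta[m]_t$ for $\Delta[m]$ with the top face marked;
\item $\Delta^k[m]$ for $\Delta[m]$ with all faces containing
$\{k-1,k,k+1\}\cap[m]$ marked, and $\Lambda^k[m]$ for its $k$-th horn with the
inherited marking;
\item $\Delta^k[m]'$ for $\Delta^k[m]$ with all codimension-one faces but the
$k$-th marked, and $\Delta^k[m]''$ when the $k$-th is marked too;
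\item $E=\Delta[3]_{eq}$ for $\Delta[3]$ with the edges $[02]$, $[13]$ and all
faces of dimension at least $2$ marked, and $E^\sharp$ when all edges are
marked too.
\end{itemize}
\end{notn}

\begin{defn}
An object $X$ of $\msset$ is a \emph{complicial set} if it has the right
lifting property against the \emph{horn extensions}
$\Lambda^k[m]\to\Delta^k[m]$ for $m\ge1$ and the \emph{thinness extensions}
$\Delta^k[m]'\to\Delta^k[m]''$ for $m\ge2$, where $0\le k\le m$. A complicial
set is
\begin{itemize}[leftmargin=*]
\item \emph{$1$-saturated} if it lifts against $E\to E^\sharp$;
\item \emph{saturated} if it lifts against
$\Delta[\ell]\star E\to\Delta[\ell]\star E^\sharp$ for all $\ell\ge-1$;
\item a \emph{saturated $N$-complicial set} if it is saturated and all its
simplices of dimension greater than $N$ are marked.
\end{itemize}
\end{defn}

The horn and thinness extensions are closed under taking opposites, so the
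opposite of a complicial set is complicial.

\begin{thm}[{\cite[\S6]{VerI}, \cite{Riehl}, \cite[Thm.~1.25]{OR}}]
\label{models}
Let $N\in\mathbb N\cup\{\infty\}$. There are model structures $\msset_{\cmp}$
and $\msset_{(\infty,N)}$ on $\msset$ whose cofibrations are the monomorphisms,
and whose fibrant objects are the complicial sets and the saturated
$N$-complicial sets, respectively.
\end{thm}

We call the weak equivalences of $\msset_{(\infty,N)}$ the
\emph{$(\infty,N)$-equivalences}, and write $\Ho(A,X)$ for hom-sets in the
homotopy category of $\msset_{\cmp}$. The next lemma is standard.

\begin{lem}
\label{detect}
A map $A\to B$ is an $(\infty,N)$-equivalence if and only if
$\Ho(B,X)\to\Ho(A,X)$ is bijective for every saturated $N$-complicial set $X$.
In particular, weak equivalences of $\msset_{\cmp}$ are
$(\infty,N)$-equivalences.
\end{lem}

\begin{proof}
The two model structures have the same cofibrations, hence the same acyclic
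fibrations. Factoring $A\amalg A\to A$ as a cofibration followed by an acyclic
fibration gives a cylinder for both. As $A$ is cofibrant and $X$ is fibrant in
both, $\Ho(A,X)$ is also the hom-set in the homotopy category of
$\msset_{(\infty,N)}$. Now apply the Yoneda lemma in that category.
\end{proof}

\begin{lem}
\label{thin}
Let $X$ be a complicial set.
\begin{enumerate}[leftmargin=*]
\item A map $E\to X$ that marks the three edges at some vertex extends to
$E^\sharp$.
\item If a $3$-simplex $x$ of $X$ is marked, and so are $d_0x$ and $d_3x$, then
$d_1x$ is marked if and only if $d_2x$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Thinness for $m=2$ says that if two edges of a marked triangle are marked, then
so is the third. Applying this to the three triangles at the given vertex
proves (1). Part (2) is thinness for $m=3$ and $k=1,2$.
\end{proof}

The following fact is stated in \cite[\S1.2]{OR} and used in
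\cite[Lemma~1.9]{ORV}, in both cases with a reference to \cite[App.~D]{RV}. We
prove it in \S\ref{lastsection}, without any use of Gray products.

\begin{prop}
\label{twosided}
Every saturated complicial set lifts against
\[
\Delta[\ell]\star E\star\Delta[k]\to\Delta[\ell]\star E^\sharp\star\Delta[k]
\qquad\text{for all }\ell,k\ge-1.
\]
\end{prop}

\subsection{D\'ecalage}

Joins with a simplex can be moved to the target of a map by the following form
of the d\'ecalage construction; compare \cite[\S3]{VerI}.

\begin{defn}
For $X$ in $\msset$, the $n$-simplices of $RX$ are the maps
$\Delta[n]\star\Delta[0]\to X$, and the marked ones are those that extend to
$\Delta[n]_t\star\Delta[0]$. We define $LX$ in the same way using
$\Delta[0]\star\Delta[n]$, so that $LX\cong(R(X^{\op}))^{\op}$.
\end{defn}

If $K$ is non-empty and connected, then a map $K\to RX$ is the same as a map
$K\star\Delta[0]\to X$, and dually for $L$. By iteration, for such $K$ we have
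a natural bijection
\begin{equation}
\label{transpose}
\msset(K,R^{k+1}L^{\ell+1}X)\cong\msset(\Delta[\ell]\star K\star\Delta[k],X)
\qquad(\ell,k\ge-1).
\end{equation}

\begin{lem}
\label{decalage}
If $X$ is a complicial set, then so are $RX$ and $LX$.
\end{lem}

\begin{proof}
By duality it suffices to treat $RX$. Note that every face marked in
$\Delta^k[m+1]$ is marked in $\Delta^k[m]\star\Delta[0]$, for $0\le k\le m$.

Given $\Lambda^k[m]\star\Delta[0]\to X$, fill the horn $\Lambda^k[m]$. This
yields a horn $\Lambda^k[m+1]\to X$, which we fill as well. Of the four new
faces, $[m]$ and $[m+1]$ have marked images, while the other two omit $k$ and
so are not marked in $\Delta^k[m]\star\Delta[0]$. We have thus extended the map
to $\Delta^k[m]\star\Delta[0]$.

A map $\Delta^k[m]'\star\Delta[0]\to X$ restricts to maps from $\Delta^k[m]'$
and from $\Delta^k[m+1]'$. By thinness it marks $[m]\setminus\{k\}$ and
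$[m+1]\setminus\{k\}$, so it extends to $\Delta^k[m]''\star\Delta[0]$.
\end{proof}

\subsection{The pretensor and the tensor}

\begin{notn}
For a $p$-simplex $a$ of $K$ and a $q$-simplex $s$ of $S$, we write
$\langle a,s\rangle$ for the $(p+q)$-simplex $(a\Pi_1,s\Pi_2)$ of $K\times S$,
where $\Pi_1(i)=\min(i,p)$ and $\Pi_2(i)=\max(i-p,0)$.
\end{notn}

\begin{defn}[{\cite{VerAMS}}]
The \emph{pretensor} $K\boxtimes S$ and the \emph{tensor} $K\otimes S$ both
have underlying simplicial set $K\times S$. A non-degenerate $r$-simplex
$(x,y)$ is
\begin{itemize}[leftmargin=*]
\item marked in $K\boxtimes S$ when it is a \emph{mediator}
$(s_{i-1}x',s_iy')$ with $0<i<r$, or a \emph{crushed cylinder}
$\langle a,s\rangle$ with $a$ or $s$ marked;
\item marked in $K\otimes S$ when, for each $0\le p\le r$, at least one of
$x(0,\dots,p)$ and $y(p,\dots,r)$ is marked.
\end{itemize}
\end{defn}

\begin{thm}[{Verity \cite[\S\S5--6]{VerI}; see also
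\cite[Cor.~144, Lemma~149]{VerAMS}}]
\label{verity}
Let $K$ and $S$ be simplicial sets with marking.
\begin{enumerate}[leftmargin=*]
\item The functor $-\boxtimes S$ has a right adjoint $[S,-]_{\oplax}$, and the
two form a Quillen pair on $\msset_{\cmp}$.
\item The identity of $K\times S$ is an acyclic cofibration
$K\boxtimes S\to K\otimes S$ in $\msset_{\cmp}$.
\end{enumerate}
\end{thm}

\section{The main theorem}

Throughout, $N\in\mathbb N\cup\{\infty\}$. We will prove the following
statement in \S\ref{mainsection}.

\begin{thm}
\label{main}
For every $S$ in $\msset$, the functor $-\boxtimes S$ preserves
$(\infty,N)$-equivalences, and is a left Quillen endofunctor of
$\msset_{(\infty,N)}$.
\end{thm}

We first deduce from it the two halves of the Main Theorem.

\begin{cor}
\label{homotopical}
The bifunctors $\boxtimes$ and $\otimes$ preserve $(\infty,N)$-equivalences in
both variables.
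\end{cor}

\begin{proof}
Since $(\Delta[\ell]\star E)^{\op}\cong E\star\Delta[\ell]$, and likewise for
$E^\sharp$, Proposition~\ref{twosided} shows that the opposite of a saturated
$N$-complicial set $X$ is again one. The involution $(-)^{\op}$ preserves
monomorphisms, hence also acyclic fibrations and the cylinders used in
Lemma~\ref{detect}. Thus $\Ho(A^{\op},X)\cong\Ho(A,X^{\op})$ naturally in $A$,
and by that lemma $(-)^{\op}$ preserves $(\infty,N)$-equivalences.

Reversing a simplex and swapping its two components preserves mediators and
crushed cylinders, so $S\boxtimes A\cong(A^{\op}\boxtimes S^{\op})^{\op}$
naturally. Theorem~\ref{main} therefore gives the claim for both variables of
$\boxtimes$. The claim for $\otimes$ follows, because the natural map
$A\boxtimes S\to A\otimes S$ is an $(\infty,N)$-equivalence by
Theorem~\ref{verity}(2) and Lemma~\ref{detect}.
\end{proof}

\begin{cor}
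\label{bifunctor}
The pretensor $\boxtimes$ is a left Quillen bifunctor on $\msset_{(\infty,N)}$.
\end{cor}

\begin{proof}
It has a right adjoint in each variable, by Theorem~\ref{verity}(1) and the
duality above. Let $i\colon A\to B$ and $j\colon C\to D$ be monomorphisms. The
map
\[
P:=(B\boxtimes C)\amalg_{A\boxtimes C}(A\boxtimes D)\to B\boxtimes D
\]
is a monomorphism, since on underlying simplicial sets it is the
pushout-product of $i$ and $j$. If $i$ is acyclic, then $i\boxtimes C$ and
$i\boxtimes D$ are acyclic cofibrations by Corollary~\ref{homotopical}. So is
the pushout $A\boxtimes D\to P$ of $i\boxtimes C$, and hence so is
$P\to B\boxtimes D$ by two-out-of-three. The case where $j$ is acyclic is
symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{mainsection}

We need two observations about the simplices $\langle a,s\rangle$.

\begin{lem}
\label{criterion}
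Let $f\colon K\to[S,X]_{\oplax}$ have transpose $F\colon K\boxtimes S\to X$,
and let $a$ be a simplex of $K$ of dimension $p\ge1$. Then $f$ marks $a$ if and
only if $F$ marks $\langle a,s\rangle$ for every simplex $s$ of $S$.
\end{lem}

\begin{proof}
By adjunction, $f$ marks $a$ if and only if
$F\circ(a\boxtimes S)\colon\Delta[p]\boxtimes S\to X$ extends to
$\Delta[p]_t\boxtimes S$. By definition, the latter is obtained from
$\Delta[p]\boxtimes S$ by marking the simplices $\langle\id_{[p]},s\rangle$.
\end{proof}

\begin{lem}
\label{cylinder}
Let $K=\Delta[\ell]\star E$, with underlying simplicial set $\Delta[n]$, where
$n=\ell+4$. For each $q$-simplex $s$ of $S$, the simplex
$\langle\id_{[n]},s\rangle$ defines a marking-preserving map
\[
\varphi_s\colon K\star\Delta[q-1]\to K\otimes S.
\]
If a face $a$ of $K$ contains the last vertex $n$, then
$\varphi_s(a\star\id_{[q-1]})=\langle a,s\rangle$.
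\end{lem}

\begin{proof}
Consider a face $a\star b$ of dimension $r$, where $a=(a_0,\dots,a_d)$ is a
face of $K$ and $b$ may be empty. Its image is $(x,s\beta)$, where
\[
x=(a_0,\dots,a_d,n,\dots,n)\qquad\text{and}\qquad\beta(0)=\dots=\beta(d)=0.
\]
If $a_d=n$ and $b=\id_{[q-1]}$, then $x=a\Pi_1$ and $\beta=\Pi_2$, which is the
last assertion.

Now suppose that $a\star b$ is marked, that is, that $a$ is marked in $K$. For
$p<d$, the simplex $(s\beta)(p,\dots,r)$ is degenerate. For $p\ge d$, the
simplex $x(0,\dots,p)$ is degenerate or is a face of $K$ containing $a$, and
every face of $K$ containing a marked face is marked. Hence $(x,s\beta)$ is
marked in $K\otimes S$.
\end{proof}

\begin{prop}
\label{hom}
If $X$ is a saturated $N$-complicial set, then so is $Y=[S,X]_{\oplax}$ for
every $S$ in $\msset$.
\end{prop}

\begin{proof}
By Theorem~\ref{verity}(1), $Y$ is complicial. Since
$\dim\langle a,s\rangle\ge\dim a$, Lemma~\ref{criterion} shows that all
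simplices of $Y$ of dimension greater than $N$ are marked.

For saturation, put $K=\Delta[\ell]\star E$ and
$K'=\Delta[\ell]\star E^\sharp$, and take a map $f\colon K\to Y$. By
Theorem~\ref{verity}(2), its transpose is a map $F\colon K\otimes S\to X$. By
Proposition~\ref{twosided}, for each $q$-simplex $s$ of $S$ the composite
\[
F\varphi_s\colon K\star\Delta[q-1]\to X
\]
extends to $K'\star\Delta[q-1]$. So if $a$ is a marked face of $K'$ containing
the last vertex, then $F\langle a,s\rangle=F\varphi_s(a\star\id_{[q-1]})$ is
marked for all $s$. By Lemma~\ref{criterion}, $f$ marks every such $a$.

It follows that the map $E\to L^{\ell+1}Y$ corresponding to $f$ under
\eqref{transpose} marks the edges $[03]$, $[13]$ and $[23]$. Its target is
complicial by Lemma~\ref{decalage}, so it extends to $E^\sharp$ by
Lemma~\ref{thin}(1). In other words, $f$ extends to $K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
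Let $X$ be a saturated $N$-complicial set. Theorem~\ref{verity}(1) gives a
bijection $\Ho(A\boxtimes S,X)\cong\Ho(A,[S,X]_{\oplax})$, natural in $A$. By
Proposition~\ref{hom} and Lemma~\ref{detect}, the functor $-\boxtimes S$
therefore preserves $(\infty,N)$-equivalences. It is also a left adjoint that
preserves monomorphisms, so it is left Quillen.
\end{proof}

\subsection{Proof of Proposition~\ref{twosided}}
\label{lastsection}

The proposition reduces to the following lemma. Its proof turns a right cone on
$E$ into a left cone on $E^{\op}\cong E$, by placing both in the simplex
$[3]\star[3]^{\op}$ familiar from twisted arrow categories. The horns are
filled by the usual device of pairing faces along a pivot vertex (see for
instance \cite{AS}).

\begin{lem}
\label{turn}
Let $X$ be a complicial set. If $X$ and $LX$ are $1$-saturated, then so is
$RX$.
\end{lem}

\begin{proof}
\emph{Reduction.}
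Let $X'\subseteq X$ consist of the simplices $\Delta[m]\to X$ that mark every
face of dimension at least $3$, with the inherited marking; this is the
$2$-superstructure of \cite{VerI}. It is complicial. Indeed, it inherits
thinness from $X$, and a filler $\Delta^k[m]\to X$ of a horn in $X'$ lies in
$X'$, because its $k$-th face is marked by thinness when $m\ge4$. All maps from
$E$, $\Delta[0]\star E$ and $E\star\Delta[0]$ to $X$ land in $X'$. So we may
replace $X$ by $X'$, and assume that all simplices of dimension at least $3$
are marked. Then an inner horn at the vertex $k$ of $\Delta[m]$, in the
underlying simplicial set of $X$, has a marked filler provided that $m=2$ or
that its triangle $(k-1,k,k+1)$ is marked.

\smallskip
\emph{Construction.}
Take $f\colon E\star\Delta[0]\to X$, and call the cone vertex $\bar0$. In the
ordered set
\[
0<1<2<3<\bar3<\bar2<\bar1<\bar0
\]
consider, for $0\le j\le3$, the subsets
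\[
V_j=\{0,\dots,3,\bar\jmath,\dots,\bar0\}
\qquad\text{and}\qquad
W_j=\{j,\dots,3,\bar\jmath,\dots,\bar0\}.
\]
Let $c\colon V_3\to V_0$ be the retraction sending every barred vertex to
$\bar0$. We extend the simplex $f$ from $V_0$ to a simplex $g$ of $X$ with
vertex set $V_3$ such that, for each $j$,
\begin{enumerate}[label=(\alph*)]
\item $g=fc$ on the face $W_j$;
\item $g(i,j,\bar\jmath)$ is marked for $0\le i<j$.
\end{enumerate}

For $j=0$ both conditions hold with $g=f$. Let $j\ge1$ and suppose that $g$ is
defined on $V_{j-1}$. Since $V_{j-1}\cap W_j\subseteq W_{j-1}$, we may define
$g$ on $W_j$ by (a). The faces of $V_j$ still missing are those that contain
$\bar\jmath$ and some $i<j$. They come in pairs
$\sigma\setminus\{j\}\subset\sigma$ with $j\in\sigma$. We add these pairs in
order of dimension, each time choosing $g(\sigma)$ to be marked.

When we reach $\sigma$, all its proper faces containing $j$ are present, so $g$
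is defined on exactly the horn of $\sigma$ at $j$. The predecessor of $j$ in
$\sigma$ is some $i<j$, and its successor $w$ is either unbarred or equal to
$\bar\jmath$. If $w$ is unbarred, then $g(i,j,w)=f(i,j,w)$ is marked. If
$w=\bar\jmath$, then $(i,j,w)$ is either $\sigma$ itself or a triangle filled
earlier, and so marked. In all cases the horn has a marked filler. This defines
$g$ on $V_j$, and (b) holds by construction.

\smallskip
\emph{Conclusion.}
Let $0\le i<j\le3$. In the $3$-simplex $g(0,j,\bar\jmath,\bar\imath)$, the face
$d_0$ is degenerate by (a) and the face $d_3$ is marked by (b). By
Lemma~\ref{thin}(2),
\begin{equation}
\label{swap}
g(0,\bar\jmath,\bar\imath)\text{ is marked}
\iff
g(0,j,\bar\imath)\text{ is marked}.
\end{equation}
The triangle $g(0,2,\bar0)=f(0,2,\bar0)$ is marked. So is $g(0,3,\bar1)$, by
Lemma~\ref{thin}(2) applied to $g(0,1,3,\bar1)$, whose other faces are the
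marked triangles
\[
g(1,3,\bar1)=f(1,3,\bar0),\qquad g(0,1,\bar1),\qquad f(0,1,3).
\]
By \eqref{swap}, the triangles $g(0,\bar2,\bar0)$ and $g(0,\bar3,\bar1)$ are
marked. Moreover, $g$ is constant on the face $(\bar3,\bar2,\bar1,\bar0)$ by
(a). Hence $g(0,\bar3,\bar2,\bar1,\bar0)$ is a marking-preserving map
$\Delta[0]\star E\to X$.

Since $LX$ is $1$-saturated, $g(0,\bar\jmath,\bar0)$ is marked for $j=1,2,3$,
and by \eqref{swap} so is $f(0,j,\bar0)$. The edges $f(0,j)$ are marked since
$X$ is $1$-saturated. Thus the map $E\to RX$ corresponding to $f$ marks the
three edges at $0$. It extends to $E^\sharp$ by Lemmas~\ref{decalage}
and~\ref{thin}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{twosided}]
Let $X$ be a saturated complicial set, and let $P(\ell,k)$ denote the lifting
property in question. We prove it for all $\ell$ by induction on $k$. The case
$k=-1$ is the definition of saturation. For the inductive step, let
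$Z=R^{k+1}L^{\ell+1}X$, which is complicial by Lemma~\ref{decalage}. By
\eqref{transpose}, the properties $P(\ell,k)$, $P(\ell+1,k)$ and $P(\ell,k+1)$
say that $Z$, $LZ$ and $RZ$, respectively, are $1$-saturated. By
Lemma~\ref{turn}, the first two imply the third.
\end{proof}

\begin{thebibliography}{ORV23}

\bibitem[AS23]{AS}
F.~Abell\'an Garc\'ia and W.~H.~Stern,
\emph{Enhanced twisted arrow categories},
Theory Appl. Categ. \textbf{39} (2023).

\bibitem[GHL21]{GHL}
A.~Gagna, Y.~Harpaz and E.~Lanari,
\emph{Gray tensor products and lax functors of $(\infty,2)$-categories},
Adv. Math. \textbf{391} (2021).

\bibitem[Joy08]{Joyal}
A.~Joyal,
\emph{The theory of quasi-categories and its applications},
lecture notes, CRM Barcelona, 2008.

\bibitem[Lou22]{Loubaton}
F.~Loubaton,
\emph{The complicial model of $(\infty,\omega)$-categories},
arXiv:2207.08504.

\bibitem[Lur09]{HTT}
J.~Lurie,
\emph{Higher topos theory},
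Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[OR20]{OR}
V.~Ozornova and M.~Rovelli,
\emph{Model structures for $(\infty,n)$-categories on (pre)stratified
simplicial sets and prestratified simplicial spaces},
Algebr. Geom. Topol. \textbf{20} (2020), 1543--1600.

\bibitem[ORV23]{ORV}
V.~Ozornova, M.~Rovelli and D.~Verity,
\emph{Gray tensor product and saturated $N$-complicial sets},
Higher Structures \textbf{7} (2023), no.~1, 1--21.
Numbering as in arXiv:2007.01235.

\bibitem[Rie18]{Riehl}
E.~Riehl,
\emph{Complicial sets, an overture},
2016 MATRIX Annals, Springer, 2018; arXiv:1610.06801.

\bibitem[RV22]{RV}
E.~Riehl and D.~Verity,
\emph{Elements of $\infty$-category theory},
Cambridge University Press, 2022.

\bibitem[Ver08a]{VerAMS}
D.~Verity,
\emph{Complicial sets characterising the simplicial nerves of strict
$\omega$-categories},
Mem. Amer. Math. Soc. \textbf{193} (2008), no.~905.

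\bibitem[Ver08b]{VerI}
D.~Verity,
\emph{Weak complicial sets I. Basic homotopy theory},
Adv. Math. \textbf{219} (2008), no.~4, 1081--1149.

\end{thebibliography}

\end{document}
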